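\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\cV}{\mathcal V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\symdif}{\mathbin{\triangle}}

\title{\bf A short proof of indistinguishability for collections of trees in the uniform spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Hutchcroft: if a graph has the Liouville property and the trees of its uniform spanning forest are one-ended, then no tail property distinguishes between $k$-tuples of distinct trees. We build the forest from the last-exit edges of independent random walks, in such a way that deleting the first step of a walk moves at most one edge of the forest. Tail properties of the trees then become shift-invariant events for the walks, and the Liouville property applies directly.
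\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite graph, and let $(V_n)$ be finite connected sets of vertices increasing to $V$. Form $G_n^*$ by collapsing $V\setminus V_n$ to a single vertex $\partial$ and discarding the loops at $\partial$. The \textbf{wired uniform spanning forest} (WUSF) of $G$ is the weak limit of the uniform spanning trees of the graphs $G_n^*$. The graph $G$ is \textbf{Liouville} if all its bounded harmonic functions are constant. In this case free boundary conditions give the same limit \cite[Theorem 7.3]{BLPS}, which is then called the \textbf{uniform spanning forest}. The limit need not be a tree: Pemantle \cite{Pem} showed that on $\Z^d$ it has infinitely many components when $d\geq5$.

Can these components be told apart? Lyons and Schramm \cite{LS} showed that the infinite clusters of Bernoulli percolation on a unimodular transitive graph cannot be distinguished by automorphism-invariant properties. The analogue for spanning forests was conjectured by Benjamini, Lyons, Peres, and Schramm \cite{BLPS} and proved by Hutchcroft and Nachmias \cite{HN}; see also Tim\'ar \cite{Timar}. Hutchcroft \cite{H} then proved a theorem that treats several trees at once and needs no symmetry. It is a main tool in his work with Peres on the adjacency of trees in $\Z^d$ \cite{HP}. The purpose of this note is to give a simpler proof of that theorem.

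We first recall the definitions from \cite{H}. Write $K_\omega(v)$ for the component of $v$ in a configuration $\omega\in\{0,1\}^E$. A Borel set $\sA\subseteq\{0,1\}^E\times V^k$ is a \textbf{$k$-component property} if
\[
(\omega,\bu)\in\sA\iff(\omega,\bw)\in\sA
\qquad\text{whenever $w_i\in K_\omega(u_i)$ for all $i\leq k$.}
\]
It thus makes sense to say that a $k$-tuple of components of $\omega$ \textbf{has property} $\sA$. Such a property is a \textbf{tail} property if in addition
\[
(\omega,\bu)\in\sA\iff(\omega',\bu)\in\sA
\qquad\text{whenever $\omega\symdif\omega'$ and all $K_\omega(u_i)\symdif K_{\omega'}(u_i)$ are finite.}
\]
An infinite tree is \textbf{one-ended} if it has no bi-infinite simple path.

\begin{thm}[{\cite[Theorem 1.1]{H}}]\label{thm:Zd}
Let $d\geq5$ and $k\geq1$, and let $\sA$ be a tail $k$-component property on $\Z^d$. Then either almost surely all $k$-tuples of distinct trees of the uniform spanning forest have property $\sA$, or almost surely none do.
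\end{thm}

Since $\Z^d$ is Liouville and the trees of its forest are one-ended for $d\geq 5$ \cite{BLPS,LMS}, this is a special case of the general theorem.

\begin{thm}[{\cite[Theorem 1.2]{H}}]\label{thm:main}
Let $G$ be an infinite, connected, locally finite Liouville graph whose uniform spanning forest $\F$ almost surely has only one-ended components. Let $k\geq1$ and let $\sA$ be a tail $k$-component property. Then either almost surely all $k$-tuples of distinct components of $\F$ have property $\sA$, or almost surely none do.
\end{thm}

(The statement in \cite{H} also asks that $G$ be one-ended. That hypothesis is noted there to be redundant, and we do not use it.)

The case $k=1$ goes back to Benjamini, Kesten, Peres, and Schramm \cite[Theorem 4.5]{BKPS}. The proof in \cite{H} resamples the forest inside a large ball, as in \cite{BKPS,HN}, and takes two successive limits to compare the trees at the roots with the trees at the distant positions of $k$ random walks. It then transfers this comparison to finite deletions and contractions of $G$, and concludes using the tail triviality of the forest. Baccelli and Khezeli \cite{BK} recently gave another proof, within a general theory that also covers other models and weaker hypotheses. Their method conditions on the paths from the roots to infinity and reduces indistinguishability to an ergodic property of those paths. For the WUSF, the reduction uses a coupling based on a generalization of the stochastic covering property.

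We also read off the property $\sA$ far along paths to infinity, but we never condition the forest on any part of itself, and so have no conditional laws to compare. Instead we take a sequence of independent random walks and let each vertex point along the last-exit edge of the first walk in the sequence that visits it. This produces the WUSF. In contrast to Wilson's algorithm, no walk is stopped by another, so a change to one walk does not propagate: deleting its first step moves at most one edge. The theorem then follows from the usual proof that invariant events are trivial on a Liouville graph.

The sampling rule is a variant of known ones. Its finite version, Lemma~\ref{lem:finite}, is a form of the Markov chain tree theorem, and the proof we include is the classical one \cite{AT,Aldous,Broder}, written with the unicycles of rotor-router theory \cite{HLMPPW}. Propp and Wilson \cite{PW} superimposed last-exit edges of excursions to sample trees of finite graphs. The closest relatives in infinite volume are Hutchcroft's interlacement Aldous--Broder algorithm \cite{Hint}, its last-exit form \cite[Section 3.2]{HLT}, and the stationarity results for rotor walks and walks with local memory in \cite{Chan,CGLL}.

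For transient $G$, the only fact about the WUSF that we use beyond its definition is the following. If $X$ and $Y$ are independent simple random walks started at $u$ and $w$, and $\LE(Y)$ is the loop-erasure of $Y$, then
\begin{equation}\label{eq:wilson}
\P(\text{$u$ and $w$ lie in different trees of the WUSF})=\P\bigl(X\cap\LE(Y)=\emptyset\bigr).
\end{equation}
This is immediate from Wilson's algorithm rooted at infinity \cite[Theorem 5.1]{BLPS}, run first from $w$ and then from $u$.

\section{Proof}

The recurrent case is degenerate, and we dispose of it as in \cite{H}. If $G$ is recurrent then $\F$ is almost surely connected \cite[Section 5]{BLPS}, so only $k=1$ matters. The event $\{(\F,u)\in\sA\}$ then agrees almost surely with the event that $\F$ differs in finitely many edges from some connected $\omega$ with $(\omega,u)\in\sA$. This is a tail event of $\F$, and all such events have probability zero or one \cite[Theorem 8.3]{BLPS}. From now on, $G$ is transient. All random walks are simple, and paths record the edges they cross.

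An \textbf{arrow} at a vertex $v$ is an edge oriented away from $v$. Let $x=(x_n)_{n\geq0}$ be a \textbf{transient path}, that is, one visiting each vertex finitely often. For $v$ on $x$, the \textbf{$x$-arrow} at $v$ is the edge along which $x$ leaves $v$ for the last time. The time of the last visit increases along $x$-arrows, so following them from any vertex of $x$ traces an infinite simple path. The path traced from $x_0$ is the loop-erasure $\LE(x)$. The shifted path $\theta x=(x_{n+1})_{n\geq0}$ has the same arrows as $x$, except that it has none at $x_0$ if $x$ never returns there.

Now let $\bx=(x^1,x^2,\ldots)$ be a sequence of transient paths that together visit every vertex. Let $j(v)$ be the least $j$ such that $x^j$ visits $v$, and define the \textbf{last-exit forest}
\[
\F(\bx)=\bigl\{\text{the $x^{j(v)}$-arrow at $v$}\;:\;v\in V\bigr\}.
\]
Forgetting orientations, we also regard $\F(\bx)$ as an element of $\{0,1\}^E$. The \textbf{future} of $v$ is the path obtained by following the arrows of $\F(\bx)$ from $v$. Since each vertex has exactly one arrow, two vertices lie in the same component if and only if their futures merge. The index $j(\cdot)$ cannot increase along an arrow. Hence futures are infinite simple paths, and
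\begin{equation}\label{eq:future}
\text{the future of $v$ eventually follows the arrows of a single path $x^j$, with $j\leq j(v)$.}
\end{equation}

The first two lemmas identify the law of the last-exit forest of independent random walks.

\begin{lemma}\label{lem:finite}
Let $T$ be a uniform spanning tree of a finite connected graph, oriented towards a vertex $\partial$. Let $X$ be an independent random walk started at $u\neq\partial$ and stopped on hitting $\partial$. At every vertex that $X$ leaves, overwrite the arrow of $T$ by the edge along which $X$ last leaves it. The result is again a uniform spanning tree oriented towards $\partial$.
\end{lemma}

\begin{proof}
Declare the only possible arrow at $\partial$ to be an auxiliary one pointing to $u$, and let $d(v)$ be the number of possible arrows at $v$. A \emph{state} is a pair $(\rho,v)$, where $\rho$ is a choice of one arrow at each vertex and these arrows lead from every vertex to $v$. Equivalently, $\rho$ has exactly one directed cycle, and $v$ lies on it. Note that whether $(\rho,v)$ is a state does not depend on the arrow at $v$. We may therefore define a Markov chain on states by resampling the arrow at $v$ uniformly and then moving $v$ along the new arrow.

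The states that can lead in one step to $(\rho',v')$ are the pairs $(\rho,v)$ in which $v$ is the predecessor of $v'$ on the cycle of $\rho'$ and $\rho$ agrees with $\rho'$ off $v$. There are $d(v)$ of them, and each leads to $(\rho',v')$ with probability $1/d(v)$. So the uniform distribution is stationary. Consequently, the chain observed only at the times when $v=\partial$ preserves the uniform distribution on the states with $v=\partial$. These states are the spanning trees oriented towards $\partial$, and one step of the observed chain is the operation in the statement.
\end{proof}

\begin{lemma}\label{lem:law}
Let $\bX=(X^1,X^2,\ldots)$ be independent random walks on $G$ whose deterministic starting points include every vertex. Then $\F(\bX)$ is distributed as the WUSF of $G$.
\end{lemma}

\begin{proof}
Stop each walk when it first lies outside $V_n$, and view it as a walk on $G_n^*$ stopped at $\partial$. Choose $N$ so that the first $N$ starting points cover $V_n$. Take an independent uniform spanning tree of $G_n^*$ and overwrite it using the stopped walks $X^N,X^{N-1},\ldots,X^1$, in that order; walks started outside $V_n$ have no effect. By Lemma~\ref{lem:finite}, the result $T_n$ is a uniform spanning tree of $G_n^*$. Its arrow at $v\in V_n$ is the last-exit edge of the stopped walk of least index that visits $v$. This equals the arrow of $\F(\bX)$ at $v$ as soon as $V_n$ contains the path $X^{j(v)}$ up to its last visit to $v$. Thus $T_n\to\F(\bX)$ almost surely.
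\end{proof}

Comparing this construction with \eqref{eq:wilson} shows that the arrows of one walk form a single tree.

\begin{lemma}\label{lem:merge}
Let $X$ be a random walk on $G$. Almost surely, the path of $X$-arrows from each vertex of $X$ merges with $\LE(X)$. In particular, $\LE(\theta X)$ merges with $\LE(X)$.
\end{lemma}

\begin{proof}
Let $u=X_0$ and fix $w\in V$. Take $\bX$ as in Lemma~\ref{lem:law}, with $X^1=X$ and with $X^2$ started at $w$. The future of $u$ in $\F(\bX)$ is $\LE(X)$. If $\LE(X^2)$ avoids $X$, then the future of $w$ is $\LE(X^2)$. Therefore
\[
\bigl\{X\cap\LE(X^2)=\emptyset\bigr\}\subseteq\bigl\{\text{$u$ and $w$ lie in different trees of $\F(\bX)$}\bigr\}.
\]
By Lemma~\ref{lem:law} and \eqref{eq:wilson} these events have the same probability, so they agree almost surely. If $X$ visits $w$ then the first event fails, and so almost surely the future of $w$ merges with $\LE(X)$. In this case the future of $w$ is the path of $X$-arrows from $w$. The first claim follows since $V$ is countable, and the second is the first applied to the vertex $X_1$.
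\end{proof}

We now turn a tail $k$-component property $\sA$ into an invariant event. Fix a sequence in which every vertex appears infinitely often, and let $\cV$ be the countable set of sequences $\bv=(v_1,v_2,\ldots)$ of vertices that differ from it in finitely many places. Under $\P_\bv$, let $\bX=(X^1,X^2,\ldots)$ be independent random walks with $X^j_0=v_j$. Lemma~\ref{lem:law} applies for every $\bv\in\cV$. Write $\theta_j\bX$ for the sequence in which $X^j$ is replaced by $\theta X^j$. Define the measurable set
\[
\sB=\left\{\bx\;:\;
\begin{array}{l}
\text{there is a finite $S\subset V$ such that $(\F(\bx),(w_1,\ldots,w_k))\in\sA$}\\
\text{whenever $w_i\in\LE(x^i)\setminus S$ for all $i\leq k$}
\end{array}\right\}.
\]

\begin{lemma}\label{lem:invariant}
Suppose that the components of the WUSF of $G$ are almost surely one-ended. For every $\bv\in\cV$, the following hold $\P_\bv$-almost surely.
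\begin{enumerate}
\item[(i)] If $v_1,\ldots,v_k$ lie in distinct components of $\F(\bX)$, then these components have property $\sA$ if and only if $\bX\in\sB$.
\item[(ii)] For every $j\geq1$, we have $\bX\in\sB$ if and only if $\theta_j\bX\in\sB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:future} and Lemma~\ref{lem:merge}, the future of $v_i$ eventually coincides with $\LE(X^{j_i})$ for some $j_i\leq i$. If $v_1,\ldots,v_k$ lie in distinct components, then $j_1,\ldots,j_k$ are distinct, which forces $j_i=i$ for all $i\leq k$. So all but finitely many vertices of $\LE(X^i)$ lie in the component of $v_i$, and the claim follows because $\sA$ is a $k$-component property.

(ii) The forests $\F=\F(\bX)$ and $\F'=\F(\theta_j\bX)$ have the same arrow at every vertex other than $v_j$. Let $D$ be the set of vertices whose future in $\F$ contains $v_j$. This set is finite: otherwise K\"onig's lemma would give an infinite path of arrows leading into $v_j$, and with the future of $v_j$ this would form a bi-infinite simple path in $\F$. Vertices outside $D$ have the same futures in $\F$ and $\F'$, so two of them are connected in $\F$ if and only if they are connected in $\F'$. Hence $K_\F(w)\symdif K_{\F'}(w)$ is finite for every $w\notin D$. Since $\sA$ is a tail property,
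\[
(\F,\bw)\in\sA\iff(\F',\bw)\in\sA\qquad\text{for all }\bw\in(V\setminus D)^k.
\]
Moreover, $\LE(X^j)$ and $\LE(\theta X^j)$ differ in finitely many vertices by Lemma~\ref{lem:merge}. The claim follows by adding these vertices and $D$ to the set $S$ in the definition of $\sB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\bv\in\cV$, let $h(\bv)=\P_\bv(\bX\in\sB)$. By Lemma~\ref{lem:invariant}(ii) and the Markov property, $h$ is a bounded harmonic function of each coordinate $v_j$ when the others are held fixed. Since $G$ is Liouville, changing one coordinate does not change $h$, and so $h$ equals a constant $c$ on $\cV$.

The law of $\theta_j\bX$ is a mixture of the laws $\P_{\bv'}$ with $\bv'\in\cV$, so Lemma~\ref{lem:invariant}(ii) can be iterated. Together with the Markov property, this gives
\[
\P_\bv\bigl(\bX\in\sB\bigm|\text{the first $m$ steps of $X^1,\ldots,X^m$}\bigr)
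=h(X^1_m,\ldots,X^m_m,v_{m+1},v_{m+2},\ldots)=c
\]
almost surely. As $m\to\infty$, the left side converges almost surely to the indicator of $\{\bX\in\sB\}$ by L\'evy's zero-one law. Hence $c\in\{0,1\}$.

Finally, given $\bu\in V^k$, choose $\bv\in\cV$ beginning with $u_1,\ldots,u_k$. By Lemmas~\ref{lem:law} and~\ref{lem:invariant}(i), the indicator of $\{(\F,\bu)\in\sA\}$ equals $c$ almost surely on the event that $u_1,\ldots,u_k$ lie in distinct components of the uniform spanning forest $\F$. Since $c$ does not depend on $\bu$ and $V^k$ is countable, the theorem follows.
\end{proof}

\section{One-endedness cannot be dropped}

Each hypothesis of Theorem~\ref{thm:main} was used once. The Liouville property made $h$ constant, and it is shown in \cite[Section 3]{H} that the theorem fails without it. One-endedness made the set $D$ finite in Lemma~\ref{lem:invariant}(ii).

To see that this second hypothesis cannot be omitted, attach a half-line to the origin of $\Z^5$ (compare \cite[Section 7]{LMS}). A bounded harmonic function on the resulting graph is affine, and hence constant, along the half-line. It therefore restricts to a harmonic function on $\Z^5$, so the graph is Liouville. Using free boundary conditions, we see that its uniform spanning forest consists of the half-line together with the uniform spanning forest of $\Z^5$. Containing infinitely many vertices of the half-line is a tail $1$-component property, and exactly one of the infinitely many trees has it.

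\end{document}
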